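\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Dz}{\mathbb D}
\newcommand{\cDz}{\overline{\mathbb D}}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Tz}{\mathbb T}
\newcommand{\Zz}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
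\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Crossed products of the disc algebra remember the Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reduced crossed product of the disc algebra by a Fuchsian group determines the group up to conjugacy among all groups of M\"obius transformations of the disc. Only the structure of a complex algebra is needed, and the group may be cocompact, be infinitely generated or have torsion. As an application, we solve a problem of Katsoulis and Ramsey by classifying the crossed products of the disc algebra by $\Zz$ up to algebraic isomorphism. We also obtain an operator algebra that is a complete conformal invariant of a hyperbolic Riemann surface, although for closed surfaces its C*-envelope depends only on the genus.
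\end{abstract}

\maketitle

\section{Introduction}

In this paper, we prove that a Fuchsian group $\Lambda$ can be recovered, up to conjugacy, from the non-selfadjoint crossed product $A(\Dz)\rtimes_r\Lambda$ viewed as an algebra over $\Cz$ (Theorem~\ref{thm:A}). The proof rests on the observation that invertibility in the C*-envelope is preserved by arbitrary isomorphisms, which makes Fredholm theory and the $K$-theory of the C*-envelope available without any assumption on norms. As a consequence, we settle the isomorphism problem for the algebras $A(\Dz)\rtimes_\alpha\Zz$ (Theorem~\ref{thm:B}), and we obtain a complete invariant for hyperbolic Riemann surfaces (Theorem~\ref{thm:C}).

\subsection*{Context and main result}
The idea that a non-selfadjoint operator algebra should be a complete invariant of a dynamical system goes back to Arveson \cite{Arv67} and Arveson--Josephson \cite{AJ}. For the semicrossed products $C_0(X)\times_\eta\Zz_+$ it was developed by Peters \cite{Pet}, Hadwin and Hoover \cite{HH}, and Power \cite{Pow}. Davidson and Katsoulis \cite{DK} completed this line of work by showing that two such algebras are isomorphic exactly when the systems are conjugate. They also classified semicrossed products of the disc algebra $A(\Dz)$, which had been studied by Buske and Peters \cite{BP}. Their method reads off the dynamics from characters and two-dimensional triangular representations.

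Crossed products of operator algebras by \emph{groups} were introduced by Katsoulis and Ramsey \cite{KR}. Here the implementing operators are invertible, and small representations carry much less information. For instance, if $\alpha$ is a hyperbolic M\"obius transformation, then the characters of $A(\Dz)\rtimes_\alpha\Zz$ see only the two fixed points of $\alpha$ on the circle. Among the open problems at the end of \cite{KR}, Katsoulis and Ramsey single out the following as the basic case of the isomorphism problem for non-selfadjoint crossed products.

\begin{ques}\label{ques:KR}
For which $\alpha,\beta\in\Aut(\Dz)$ are $A(\Dz)\rtimes_\alpha\Zz$ and $A(\Dz)\rtimes_\beta\Zz$ isomorphic as algebras?
\end{ques}

They point out that for elliptic $\alpha$ the crossed product is a semicrossed product of $C(\Tz)$, so that \cite{DK} applies. We are not aware of earlier results in the other cases. A non-elliptic $\alpha$ generates a Fuchsian group, that is, a discrete subgroup of $\Aut(\Dz)$, and our main result solves the isomorphism problem for all such groups.

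\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\Lambda$ be a Fuchsian group, and let $\Gamma$ be any subgroup of $\Aut(\Dz)$, given the discrete topology. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $A(\Dz)\rtimes_r\Gamma$ and $A(\Dz)\rtimes_r\Lambda$ are isomorphic as complex algebras.
\item $A(\Dz)\rtimes_r\Gamma$ and $A(\Dz)\rtimes_r\Lambda$ are completely isometrically isomorphic.
\item $\Gamma$ and $\Lambda$ are conjugate in $\Aut(\Dz)$.
\end{enumerate}
\end{thm}

The isomorphism in (i) is not assumed to respect the disc algebra, the group C*-algebra or the dual coaction. Note also that for non-amenable $\Lambda$ the crossed product has no nonzero bounded finite-dimensional representations at all.

Here is an outline of the proof. Each $w\in\Dz$ gives a representation $\pi_w$ of $A(\Dz)\rtimes_r\Lambda$ on $\ell^2(\Lambda)$, in which the coordinate function $z$ is diagonal, with the orbit $\Lambda w$ as its set of eigenvalues. Given an isomorphism $\phi$ as in (i), we study the eigenvalues of $\pi_w(\phi(z))$. We first show that an element is invertible in the C*-envelope $C(\Tz)\rtimes_r\Lambda$ if and only if it is not a topological divisor of zero (Proposition~\ref{prop:regular}). It follows that $\pi_w(\phi(z))-\zeta$ is Fredholm for all $\zeta\in\Dz$. A computation in $K_1$ of the C*-envelope then lets us compare the indices of $z$ and $\phi(z)$ on invariant subspaces, and this forces the eigenvalues in $\Dz$ to form at most one $\Gamma$-orbit. We thus get a partially defined holomorphic map $\Lambda\backslash\Dz\to\Gamma\backslash\Dz$. Analytic continuation in the algebra shows that it is inverse to the map obtained from $\phi^{-1}$, and a local argument shows that it preserves the orders of cone points.

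The $K$-theory of $C(\Tz)\rtimes_r\Lambda$ for lattices is well known, see \cite{AD,EM}, and our computation follows the usual route through Connes' Thom isomorphism. The strategy of showing that an equivalence must take points to points is familiar from the reconstruction theorem of Bondal and Orlov \cite{BOr}.

\subsection*{Applications to single automorphisms and to Riemann surfaces}
Combining Theorem~\ref{thm:A} with the elliptic case from \cite{DK,KR}, we obtain a complete answer to Question~\ref{ques:KR}.

\begin{thm}[Theorem~\ref{thm:Z}]\label{thm:B}
Let $\alpha,\beta\in\Aut(\Dz)$. Then, $A(\Dz)\rtimes_\alpha\Zz$ and $A(\Dz)\rtimes_\beta\Zz$ are isomorphic as algebras if and only if $\alpha$ is conjugate in $\Aut(\Dz)$ to $\beta$ or to $\beta^{-1}$.
\end{thm}

A classical theorem of Bers \cite{Bers} says that a plane domain is determined by its complex algebra of holomorphic functions. No such statement is possible for closed Riemann surfaces, which carry only constant holomorphic functions. This changes when the invariant functions on the universal cover are replaced by the crossed product. For a hyperbolic Riemann surface $X=\Lambda\backslash\Dz$, with $\Lambda$ its group of deck transformations, put $\A(X)=A(\Dz)\rtimes_r\Lambda$.

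\begin{thm}[Corollary~\ref{cor:surfaces}]\label{thm:C}
Two hyperbolic Riemann surfaces $X$ and $Y$ are biholomorphic if and only if $\A(X)$ and $\A(Y)$ are isomorphic as algebras. In particular, the moduli space of closed surfaces of a given genus at least two parametrizes pairwise non-isomorphic operator algebras with isomorphic C*-envelopes.
\end{thm}

\section{Preliminaries}

\subsection{Crossed products of the disc algebra}\label{ss:crossed}
Throughout, $G=\Aut(\Dz)\cong PSL_2(\Rz)$, which acts on $\cDz$ and on $\Tz$, and $z\in A(\Dz)$ is the coordinate function. Let $\Gamma$ be a discrete group with a homomorphism to $G$. Until \S~\ref{s:applications}, $\Gamma$ is simply a subgroup of $G$. We put
\[
\cT_\Gamma=C(\cDz)\rtimes_r\Gamma\quad\text{and}\quad \cB_\Gamma=C(\Tz)\rtimes_r\Gamma,
\]
and we let $q\colon\cT_\Gamma\to\cB_\Gamma$ be the quotient map. The canonical unitaries satisfy $u_gfu_g^*=f\circ g^{-1}$. For $w\in\cDz$, there is a *-representation $\pi_w$ of $\cT_\Gamma$ on $\ell^2(\Gamma)$ given by
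\begin{equation}\label{eqn:pi}
\pi_w(fu_g)\delta_h=f(ghw)\delta_{gh}.
\end{equation}
For $\omega\in\Tz$, the representation $\pi_\omega$ factors through $\cB_\Gamma$. For $x\in\cT_\Gamma$, the map $w\mapsto\pi_w(x)$ is strongly continuous on $\cDz$, and
\[
\|x\|=\sup_{w\in\cDz}\|\pi_w(x)\|,\qquad \|q(x)\|=\sup_{\omega\in\Tz}\|\pi_\omega(x)\|.
\]
The representations $\pi_w$ and $\pi_{gw}$ are unitarily equivalent. We use the same symbol for a homomorphism and for its entrywise extension to matrices.

\begin{definition}[{\cite{KR}}]
The \emph{reduced crossed product} $\A_\Gamma=A(\Dz)\rtimes_r\Gamma$ is the closed linear span in $\cT_\Gamma$ of $\{fu_g: f\in A(\Dz),\ g\in\Gamma\}$.
\end{definition}

For $x\in\A_\Gamma$, all functions $w\mapsto\langle\pi_w(x)\xi,\eta\rangle$ belong to $A(\Dz)$. Hence, $w\mapsto\pi_w(x)$ is norm holomorphic on $\Dz$. By the maximum principle, $q$ is completely isometric on $\A_\Gamma$, so we also view $\A_\Gamma$ as a subalgebra of $\cB_\Gamma$. In fact, $\cB_\Gamma$ is the C*-envelope of $\A_\Gamma$ by \cite[Theorem~2.5]{Kat}. The increasing unions $\bigcup_N z^{-N}\A_\Gamma$ and $\bigcup_N\A_\Gamma z^{-N}$ are both dense in $\cB_\Gamma$.

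We call a point of $\cDz$ \emph{free} if its stabilizer in $\Gamma$ is trivial. If $\Gamma\leq G$ is countable, then all but countably many points are free.

\subsection{Fuchsian groups}\label{ss:fuchsian}
Let $\Lambda$ be a Fuchsian group. It is countable and acts properly on $\Dz$ with finite cyclic stabilizers. The quotient $\Sigma_\Lambda=\Lambda\backslash\Dz$ is a Riemann surface, and the quotient map $w\mapsto[w]$ has local degree $|\Lambda_w|$ at $w$. We call $|\Lambda_w|$ the \emph{order} of $[w]$, and we call the countably many points of order greater than one \emph{cone points}. By uniqueness of universal branched coverings (see \cite[\S~IV.9]{FK}), two Fuchsian groups are conjugate in $G$ if and only if there is a biholomorphism between their quotients that preserves orders.

The action of $\Lambda$ on $\Tz$ is amenable, because $\Tz$ is the quotient of $G$ by an amenable closed subgroup \cite[\S~5.4]{BO}. Thus, $\cB_\Lambda$ is also the full crossed product, and consequently $\ker q=C_0(\Dz)\rtimes_r\Lambda$. Approximating by finite sums with coefficients in $C_c(\Dz)$, we see that every $k\in\ker q$ has the following properties.
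\begin{enumerate}[(K1)]
\item The operator $\pi_w(k)$ is compact for every $w\in\Dz$.
\item There is a compact set $K\subseteq\Dz$ such that $\|\pi_w(k)\|\leq 1/2$ for all $w\notin\Lambda K$.
\end{enumerate}

The \emph{Fourier coefficients} of $d\in\cB_\Lambda$ are the functions $\omega\mapsto\langle\pi_\omega(d)\delta_e,\delta_g\rangle$ on $\Tz$. By \cite{DCH}, $\Lambda$ is weakly amenable, so there are finitely supported functions $m_i\to1$ on $\Lambda$ for which the maps $fu_g\mapsto m_i(g)fu_g$ are uniformly bounded on $\cB_\Lambda$. These maps converge pointwise to the identity. Therefore, $d\in\A_\Lambda$ as soon as all Fourier coefficients of $d$ lie in $A(\Dz)$.

\begin{lemma}\label{lem:division}
Let $\Lambda$ be a Fuchsian group, and let $b,x\in\A_\Lambda$ with $x$ invertible in $\cB_\Lambda$. Suppose $\pi_w(x)$ is invertible for all $w$ outside a closed discrete subset of $\Dz$, and that $c(w)=\pi_w(b)\pi_w(x)^{-1}$ is bounded near each point of this subset. Then, $b\in\A_\Lambda x$.
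\end{lemma}

\begin{proof}
The function $c$ extends holomorphically to $\Dz$. Choose $y\in\cT_\Lambda$ such that $k=xy-1$ lies in $\ker q$. Then,
\[
c(w)(1+\pi_w(k))=\pi_w(by)\qquad(w\in\Dz).
\]
Since $\|c(w)\|$ is continuous and $\Lambda$-invariant, (K2) shows that $c$ is bounded on $\Dz$. As $w\to\omega\in\Tz$, we have $\pi_w(k)\delta_e\to\pi_\omega(k)\delta_e=0$, and hence
$\langle c(w)\delta_e,\delta_g\rangle\to\langle\pi_\omega(by)\delta_e,\delta_g\rangle$.
So the Fourier coefficients of $q(by)=bx^{-1}\in\cB_\Lambda$ lie in $A(\Dz)$, and $bx^{-1}\in\A_\Lambda$.
\end{proof}

\subsection{Fredholm operators}\label{ss:fredholm}
We refer to \cite{Kato} for background. An operator on a Hilbert space is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. Its index, which lies in $\Zz\cup\{-\infty\}$, is locally constant and is additive on products and direct sums. The restriction of a Fredholm operator to a closed invariant subspace is upper semi-Fredholm.

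Let $F$ be a holomorphic function from a connected open set $\cU\subseteq\Cz^d$ to the Fredholm operators of index zero, and suppose $F$ is invertible at some point. The set where $F$ is not invertible is locally the zero set of a holomorphic function, namely the determinant of a finite-dimensional Schur complement. It is thus a proper analytic subset of $\cU$, so its complement is dense and connected. When $d=1$, this set is closed and discrete, and $F^{-1}$ is meromorphic with principal parts of finite rank.

\section{Invertibility in the C*-envelope}

In this section, we show that invertibility in $\cB_\Gamma$ is an algebraic invariant of $\A_\Gamma$. For Fuchsian groups, we then describe the elements with this property up to stable homotopy.

\begin{definition}
We say that $X\in M_n(\A_\Gamma)$ is \emph{regular} if it is invertible in $M_n(\cB_\Gamma)$. The regular elements form an open set $\Reg_n(\Gamma)\subseteq M_n(\A_\Gamma)$. We write $X\sim Y$ if $X$ and $Y$ lie in the same component of this set.
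\end{definition}

For example, $z-\lambda$ is regular and $z-\lambda\sim z$ for every $\lambda\in\Dz$.

\subsection{Isomorphisms preserve regularity}
The proof below uses the standard cutting-down argument for topologically free actions (cf.\ \cite{AS}), with peak functions in place of bump functions.

\begin{proposition}\label{prop:regular}
Let $\Gamma$ be a countable subgroup of $G$.
\begin{enumerate}[\upshape(i)]
\item An element $X\in M_n(\A_\Gamma)$ is regular if and only if there is $c>0$ such that $\|XY\|\geq c\|Y\|$ and $\|YX\|\geq c\|Y\|$ for all $Y\in M_n(\A_\Gamma)$.
\item The algebra $\A_\Gamma$ is semisimple.
\end{enumerate}
\end{proposition}

\begin{proof}
The free points are dense in $\Tz$, so the direct sum of the representations $\pi_\omega$ over free $\omega\in\Tz$ is faithful on $\cB_\Gamma$. Fix a free $\omega\in\Tz$, and put $p=(1+\bar\omega z)/2\in A(\Dz)$. We claim that
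\begin{equation}\label{eqn:peak}
\lim_k\|\bar p^{\,k}hp^k\|=\lim_k\|p^kh\bar p^{\,k}\|=|\langle\pi_\omega(h)\delta_e,\delta_e\rangle|\qquad(h\in\cB_\Gamma).
\end{equation}
It suffices to check this for a finite sum $h=\sum_gh_gu_g$. For $g\neq e$, we have $|p|\,|p\circ g^{-1}|<1$ on $\Tz$, so the contribution of $h_gu_g$ tends to zero. The remaining term $|p|^{2k}h_e$ has norm tending to $|h_e(\omega)|$, which proves the claim.

(i) Necessity is clear. For sufficiency, let $\xi\in\ell^2(\Gamma)^n$ be finitely supported, and let $d$ be the column over $\Cz\Gamma$ with $\pi_\omega(d)\delta_e=\xi$. The column $dp^k$ and the row $p^kd^*$ have entries in $\A_\Gamma$, and \eqref{eqn:peak} gives
\[
\|dp^k\|\to\|\xi\|,\quad\|p^kd^*\|\to\|\xi\|,\quad \|Xdp^k\|\to\|\pi_\omega(X)\xi\|,\quad\|p^kd^*X\|\to\|\pi_\omega(X)^*\xi\|.
\]
So $\pi_\omega(X)$ and its adjoint are bounded below by $c$ for every free $\omega$. Hence, $X$ is invertible in $M_n(\cB_\Gamma)$.

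(ii) It is enough to show that $\pi_\omega$ is algebraically irreducible on $\A_\Gamma$ for each free $\omega\in\Tz$. With $n=1$ and $\xi,d$ as above, we have $\pi_\omega(dp^k)\delta_e=\xi$ and $\|dp^k\|\to\|\xi\|$. By summing a series, every $\xi\in\ell^2(\Gamma)$ has the form $\pi_\omega(r)\delta_e$ with $r\in\A_\Gamma$ and $\|r\|\leq2\|\xi\|$.

Now let $\eta\in\ell^2(\Gamma)$ be nonzero. Since $\pi_\omega(p^ku_g)\eta\to\eta(g^{-1})\delta_e$, there is $x\in\A_\Gamma$ with $\|\delta_e-\pi_\omega(x)\eta\|<1/2$. Write $\delta_e-\pi_\omega(x)\eta=\pi_\omega(r)\delta_e$ with $\|r\|<1$. Then, $\delta_e=\pi_\omega((1-r)^{-1}x)\eta$, so $\pi_\omega(\A_\Gamma)\eta=\ell^2(\Gamma)$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $\Gamma,\Lambda\leq G$ with $\Lambda$ countable, and let $\phi\colon\A_\Gamma\to\A_\Lambda$ be an algebra isomorphism. Then, $\phi$ and $\phi^{-1}$ are bounded, $\Gamma$ is countable, and $\phi(\Reg_n(\Gamma))=\Reg_n(\Lambda)$ for every $n$.
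\end{corollary}

\begin{proof}
A homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous by Johnson's theorem \cite{Joh}. Thus, $\phi$ is a homeomorphism, and so is its extension to $n\times n$ matrices for each fixed $n$. In particular, $\A_\Gamma$ is separable, so $\Gamma$ is countable. Now apply Proposition~\ref{prop:regular}(i).
\end{proof}

\subsection{The degree of a regular element}

\begin{lemma}\label{lem:K1}
For every Fuchsian group $\Lambda$, the vector space $K_1(\cB_\Lambda)\otimes\Qz$ is spanned by $[z]$ and the classes $[u_g]$ for $g\in\Lambda$.
\end{lemma}

\begin{proof}
This is clear for the trivial group. For an infinite cyclic group $\langle g\rangle$, it follows from the Pimsner--Voiculescu exact sequence \cite{PV}
\[
K_1(C(\Tz))\to K_1(\cB_{\langle g\rangle})\to K_0(C(\Tz)),
\]
in which $[u_g]$ is sent to a generator. It therefore suffices to show that $K_1(\cB_\Lambda)\otimes\Qz$ is spanned by the images of the groups $K_1(\cB_C)$, where $C\leq\Lambda$ is trivial or infinite cyclic.

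Write $\Tz=G/P$ with $P\cong\Rz\rtimes\Rz$. By Green's imprimitivity theorem \cite{Gre}, $C(\Tz)$ is $G$-equivariantly Morita equivalent to $C_0(G)\rtimes P$, so $\cB_\Lambda$ is Morita equivalent to $(C_0(G)\rtimes\Lambda)\rtimes P$. Two applications of Connes' Thom isomorphism \cite{Con} give
\[
K_1(\cB_\Lambda)\cong K_1(C_0(G)\rtimes\Lambda)\cong K^1(Y_\Lambda),
\]
where $Y_\Lambda=\Lambda\backslash G$ is a connected oriented $3$-manifold. The Chern character and Poincar\'e duality then give
\[
K_1(\cB_\Lambda)\otimes\Qz\cong H_c^{3}(Y_\Lambda;\Qz)\oplus H_c^1(Y_\Lambda;\Qz)\cong H_0(Y_\Lambda;\Qz)\oplus H_2(Y_\Lambda;\Qz).
\]
These isomorphisms are natural for inclusions $C\leq\Lambda$. Indeed, by naturality of the Thom isomorphism, $\cB_C\subseteq\cB_\Lambda$ corresponds to $C_0(G)\rtimes C\subseteq C_0(G)\rtimes\Lambda$. The latter induces the wrong-way map of the covering $Y_C\to Y_\Lambda$ (see \cite{CS}). This is summation over the fibres in compactly supported cohomology, which is Poincar\'e dual to the usual push-forward in homology.

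The summand $H_0$ comes from the trivial subgroup. Up to homotopy, $Y_\Lambda$ is the oriented circle bundle over $B\Lambda$ obtained from $G\to\Dz$, so there is a natural Gysin sequence
\[
H_1(\Lambda;\Qz)\to H_2(Y_\Lambda;\Qz)\to H_2(\Lambda;\Qz)\to H_0(\Lambda;\Qz).
\]
The last map is injective. Indeed, $H_2(\Lambda;\Qz)=H_2(\Sigma_\Lambda;\Qz)$ vanishes unless $\Sigma_\Lambda$ is compact, and in that case the fundamental class is sent, up to sign, to the orbifold Euler characteristic, which is nonzero by the Gauss--Bonnet theorem. So the first map is surjective. Since $H_1(\Lambda;\Qz)$ is spanned by the images of $H_1(C;\Qz)$ for infinite cyclic $C\leq\Lambda$, we are done.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $\Lambda$ be a Fuchsian group. There is a unique homomorphism $\deg\colon K_1(\cB_\Lambda)\to\Qz$ with $\deg z=1$ and $\deg u_g=0$ for all $g\in\Lambda$. Moreover, the following hold.
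\begin{enumerate}[\upshape(i)]
\item If $X\in\Reg_n(\Lambda)$, then $\deg X\geq0$.
\item If $X\in\Reg_n(\Lambda)$ and $w\in\Dz$, then $\pi_w(X)$ is Fredholm of index zero.
\item If $x\in\Reg_1(\Lambda)$, then there are $g\in\Lambda$ and integers $a,n,N\geq1$ such that $b=a\deg x$ is an integer and
\begin{equation}\label{eqn:normal}
z^N(x^a\oplus1_{n-1})\sim z^N(z^bu_g\oplus 1_{n-1}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:K1}. For existence, suppose first that $\Lambda$ is finitely generated. Its preimage $\widetilde\Lambda$ in $SU(1,1)$ is a finitely generated linear group, so it is residually finite. Hence, it has a finite-dimensional unitary representation $V\neq0$ in which $-1$ acts as $-1$.

The group $SU(1,1)$ acts unitarily on $L^2(\Tz)$ by $h\mapsto((g^{-1})')^{1/2}\,h\circ g^{-1}$. This action is covariant for multiplication by $C(\Tz)$, it preserves the Hardy space $H^2$, and $-1$ acts as $-1$. The tensor product with $V$ therefore descends to $\Lambda$ and gives a representation of $\cB_\Lambda$ on $L^2(\Tz)\otimes V$. This representation commutes modulo compact operators with the projection onto $H^2\otimes V$. For $X\in GL_n(\cB_\Lambda)$, let $T_X$ be the compression of $X$ to $(H^2\otimes V)^n$, and put
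\[
\deg X=-\frac{\ind T_X}{\dim V}.
\]
Then, $\deg z=1$ and $\deg u_g=0$. If $X\in\Reg_n(\Lambda)$, then $T_X$ is the restriction of an invertible operator to an invariant subspace, so it is injective and $\deg X\geq0$.

In general, $K_1(\cB_\Lambda)$ is the direct limit of the groups $K_1(\cB_{\Lambda_0})$ over finitely generated $\Lambda_0\leq\Lambda$, and their degrees are compatible by uniqueness. Every element of $\Reg_n(\Lambda)$ is a norm limit of elements of the sets $\Reg_n(\Lambda_0)$. This proves existence and (i).

By (K1), $\pi_w$ induces a *-homomorphism from $\cB_\Lambda$ to the Calkin algebra, and hence an index map $K_1(\cB_\Lambda)\to\Zz$. The operators $\pi_w(z)$ and $\pi_w(u_g)$ are normal, so this map vanishes by Lemma~\ref{lem:K1}. This proves (ii).

For (iii), note that $g\mapsto[u_g]$ is a homomorphism. So Lemma~\ref{lem:K1} gives a relation $a[x]=b[z]+[u_g]$ in $K_1(\cB_\Lambda)$ with $a\geq1$, and then $b=a\deg x\geq0$. For some $n$, there is a polygonal path in $GL_n(\cB_\Lambda)$ from $x^a\oplus1_{n-1}$ to $z^bu_g\oplus1_{n-1}$. After a small perturbation of its intermediate vertices, all of its vertices lie in $z^{-N}M_n(\A_\Lambda)$ for some $N$. Multiplying the path on the left by $z^N$ yields \eqref{eqn:normal}.
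\end{proof}

\section{Recovering the group from the crossed product}

Throughout this section, $\Lambda$ is a Fuchsian group, $\Gamma$ is a subgroup of $G$, and $\phi\colon\A_\Gamma\to\A_\Lambda$ is an algebra isomorphism. We use Corollary~\ref{cor:regular} without further comment. Points of the disc are denoted by $w$ when $\Lambda$ acts on them and by $\zeta$ when $\Gamma$ does, so that $\pi_w$ is a representation of $\A_\Lambda$ and $\pi_\zeta$ is a representation of $\A_\Gamma$. For $w\in\Dz$, we put
\[
\sigma_w=\pi_w\circ\phi,\qquad Z_w=\sigma_w(z),\qquad S_\phi(w)=\{\zeta\in\Dz: Z_w-\zeta\text{ is not invertible}\}.
\]
The set $S_\phi(w)$ depends only on $[w]$. By Proposition~\ref{prop:degree}(ii), $Z_w-\zeta$ is Fredholm of index zero for all $\zeta\in\Dz$, so $S_\phi(w)$ consists of eigenvalues. If $Z_w\xi=\zeta\xi$, then $\sigma_w(f)\xi=f(\zeta)\xi$ for all $f\in A(\Dz)$ by density of the polynomials. The vectors $\xi_h=\sigma_w(u_h)\xi$ therefore satisfy
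\begin{equation}\label{eqn:orbit}
\sigma_w(fu_g)\xi_h=f(gh\zeta)\xi_{gh}\qquad(f\in A(\Dz),\ g,h\in\Gamma).
\end{equation}
In particular, $S_\phi(w)$ is $\Gamma$-invariant.

\subsection{The eigenvalues form one orbit}
We would like to argue that the vectors $\xi_h$ span a dense subspace. However, $\pi_w(\A_\Lambda)$ may have nontrivial invariant subspaces even for free $w$: if $\Lambda w$ is a sampling sequence for the Bergman space, then that space embeds as one. The following lemma is our substitute for irreducibility.

\begin{lemma}\label{lem:invariant}
Let $w\in\Dz$, and let $L\subseteq\ell^2(\Lambda)$ be a closed $\pi_w(\A_\Lambda)$-invariant subspace. Suppose $(Z_w-\lambda)L$ is dense in $L$ for some $\lambda\in\Dz$. Then, $Z_w-\lambda$ restricts to an invertible operator on $L$. If $w$ is free, then $L=0$ or $L=\ell^2(\Lambda)$.
\end{lemma}

\begin{proof}
For $X\in\Reg_n(\Lambda)$, let $\iota(X)\in\Zz\cup\{-\infty\}$ be the index of the upper semi-Fredholm operator $\pi_w(X)|_{L^n}$. Put $i=\iota(\phi(z))$ and $j=\iota(z)$. By assumption, $(Z_w-\lambda)|_L$ is surjective, so
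\[
i=\iota(\phi(z)-\lambda)=\dim\ker\big((Z_w-\lambda)|_L\big)\geq0.
\]
For $w'\in\Dz\setminus\Lambda w$, the diagonal operator $\pi_w(z)-w'$ is invertible, so $j=\iota(z-w')\leq0$.

The element $y=\phi^{-1}(z)$ is invertible in $\cB_\Gamma$. Approximating its inverse, we find $c\in\A_\Gamma$ and $M\geq1$ with $\|ycz^{-M}-1\|<1$. Then, the segment from $yc$ to $z^M$ consists of regular elements, and $c$ is regular. Applying $\phi$ gives $z\phi(c)\sim\phi(z)^M$, so
\[
j+\iota(\phi(c))=Mi\quad\text{and}\quad 1+\deg\phi(c)=M\deg\phi(z).
\]
The first equation shows that $j$ is finite, and the second shows that $\deg\phi(z)>0$. We now apply $\iota$ to \eqref{eqn:normal} with $x=\phi(z)$. After cancelling $nNj$, we get $ai=bj$ with $a,b>0$. Since $j\leq0\leq i$, it follows that $i=j=0$.

As $i=0$, the operator $(Z_w-\lambda)|_L$ is invertible. As $j=0$, the subspace $L$ is invariant under $(\pi_w(z)-w')^{-1}$ for all $w'\in\Dz\setminus\Lambda w$, and hence under the spectral projections of $\pi_w(z)$ at the points of $\Lambda w$. When $w$ is free, these are the projections onto the lines $\Cz\delta_h$. So if $L\neq0$, then $L$ contains one of the vectors $\delta_h$, and therefore all of them.
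\end{proof}

\begin{proposition}\label{prop:spectrum}
The following hold.
\begin{enumerate}[\upshape(i)]
\item For every $w\in\Dz$, the set $S_\phi(w)$ is closed and discrete in $\Dz$, and the Riesz projection of $Z_w$ at each of its points has finite rank.
\item Every $\zeta\in\Dz$ belongs to $S_\phi(w)$ for some $w\in\Dz$.
\item The group $\Gamma$ is Fuchsian.
\item For every $w\in\Dz$, the set $S_\phi(w)$ is empty or a single $\Gamma$-orbit. If $w$ and $\zeta\in S_\phi(w)$ are both free, then the Riesz projection of $Z_w$ at $\zeta$ has rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \S~\ref{ss:fredholm}, it suffices to show that $S_\phi(w)\neq\Dz$. Suppose otherwise, and let $L$ be the closed span of all eigenvectors of $Z_w$ with eigenvalues in $\Dz\setminus\Gamma0$. By \eqref{eqn:orbit}, $L$ is invariant under $\sigma_w(\A_\Gamma)=\pi_w(\A_\Lambda)$, and $Z_wL$ is dense in $L$. So $Z_w|_L$ is invertible by Lemma~\ref{lem:invariant}. But $\Gamma0$ is countable, so $Z_w|_L$ has arbitrarily small eigenvalues, a contradiction.

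(ii) Otherwise, $\pi_w(\phi(z-\zeta))$ is invertible for all $w\in\Dz$. By Lemma~\ref{lem:division} with $b=1$, the element $z-\zeta$ is then left invertible in $\A_\Gamma$. This is impossible, since $\pi_\zeta(z-\zeta)\delta_e=0$.

(iii) By (i) and (ii), every $\Gamma$-orbit in $\Dz$ is discrete. If $g_k\in\Gamma$ and $g_k\to e$ in $G$, then $g_k$ eventually fixes both $0$ and $1/2$, so $g_k=e$ eventually.

(iv) Suppose first that $w$ is free, and let $\xi$ be an eigenvector of $Z_w$ with eigenvalue $\zeta\in\Dz$. The closed span $L$ of the vectors $\xi_h$ is invariant, and $(Z_w-\lambda)L$ is dense in $L$ for $\lambda\notin\Gamma\zeta$. By Lemma~\ref{lem:invariant}, $L=\ell^2(\Lambda)$. The Riesz projection at a point $\zeta'$ annihilates $\xi_h$ unless $h\zeta=\zeta'$. Hence, $S_\phi(w)=\Gamma\zeta$, and the Riesz projection at $\zeta$ has range $\Cz\xi$ if $\zeta$ is free.

Now let $w$ be arbitrary, and suppose $S_\phi(w)$ contains points of two different orbits. Choose small discs around these points with disjoint images in $\Sigma_\Gamma$. Isolated parts of the spectrum persist under small perturbations, so $S_\phi(w_1)$ meets both discs for all $w_1$ near $w$. Taking $w_1$ free gives a contradiction.
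\end{proof}

We can now define
\[
\Omega_\phi=\{[w]\in\Sigma_\Lambda:S_\phi(w)\neq\emptyset\}\quad\text{and}\quad\Theta_\phi\colon\Omega_\phi\to\Sigma_\Gamma,\quad[w]\mapsto S_\phi(w).
\]

\begin{corollary}\label{cor:holomorphic}
The set $\Omega_\phi$ is open, and $\Theta_\phi$ is holomorphic and surjective.
\end{corollary}

\begin{proof}
Surjectivity is Proposition~\ref{prop:spectrum}(ii). Let $\zeta_0\in S_\phi(w_0)$, let $\tau$ be a local coordinate on $\Sigma_\Gamma$ at $[\zeta_0]$, and let $B$ be a small disc around $\zeta_0$. For $w$ near $w_0$, the Riesz projection of $Z_w$ for $B$ has constant rank $r\geq1$, so $[w]\in\Omega_\phi$. All eigenvalues of $Z_w$ in $B$ have the same image in $\Sigma_\Gamma$, and hence
\[
\tau(\Theta_\phi[w])=\frac1r\Tr\Big(\frac1{2\pi i}\int_{\partial B}\tau([\lambda])(\lambda-Z_w)^{-1}\,d\lambda\Big).
\]
The operator in brackets has rank at most $r$ and is holomorphic in $w$, so its trace is holomorphic.
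\end{proof}

\subsection{Inverting the map between the quotients}
Since $\Gamma$ is Fuchsian, all of the above also applies to $\phi^{-1}$. Comparing \eqref{eqn:pi} with \eqref{eqn:orbit}, we see that $\delta_h\mapsto\xi_h$ intertwines $\pi_\zeta$ with $\sigma_w$ on finite sums. We do not know in advance that this map is bounded, so we use analytic continuation to transfer spectral information.

\begin{lemma}\label{lem:transfer}
Let $w\in\Dz$, and let $\zeta\in S_\phi(w)$ be free. If $x\in\Reg_1(\Gamma)$ and $\sigma_w(x)$ is invertible, then $\pi_\zeta(x)$ is invertible. In particular, $S_{\phi^{-1}}(\zeta)\subseteq\Lambda w$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_w$ and $\pi=\pi_\zeta$. Let $\xi$ be an eigenvector of $Z_w$ for $\zeta$, and let $Q_g$ be the Riesz projection of $Z_w$ at $g\zeta$. Since $\zeta$ is free, the vectors $\eta_g=Q_g^*\xi_g/\|\xi_g\|^2$ satisfy $\langle\xi_h,\eta_g\rangle=\langle\delta_h,\delta_g\rangle$ for all $g,h\in\Gamma$.

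Choose $\lambda\in\Dz\setminus\Gamma\zeta$ and put $t=z-\lambda$, so that $\sigma(t)$ and $\pi(t)$ are invertible. We claim that
\begin{equation}\label{eqn:words}
\langle\sigma(c_0)\sigma(t)^{-1}\sigma(c_1)\cdots\sigma(t)^{-1}\sigma(c_k)\xi_h,\eta_g\rangle
=\langle\pi(c_0)\pi(t)^{-1}\pi(c_1)\cdots\pi(t)^{-1}\pi(c_k)\delta_h,\delta_g\rangle
\end{equation}
for all $c_0,\dots,c_k\in\A_\Gamma$. Indeed, $\sigma(t)^{-1}$ and $\pi(t)^{-1}$ multiply $\xi_h$ and $\delta_h$ by the same scalar. So \eqref{eqn:words} follows from \eqref{eqn:pi} and \eqref{eqn:orbit} when the $c_i$ are finite sums of elements $fu_g$, and it holds in general by continuity.

By Proposition~\ref{prop:degree}(iii) and the relation $t\sim z$, there are integers $a,n,N\geq1$ and $b\geq0$, and an element $g_0\in\Gamma$, such that
\[
X_0=t^N(t^bu_{g_0}\oplus1_{n-1})\quad\text{and}\quad X_1=t^N(x^a\oplus1_{n-1})
\]
are joined by a polygonal path in $\Reg_n(\Gamma)$. Let $W\subseteq M_n(\A_\Gamma)$ be the finite-dimensional complex subspace spanned by this path, and let $\cU$ be the component of $W\cap\Reg_n(\Gamma)$ containing it. For $X\in\cU$, the operator $\sigma(X)\oplus\pi(X)$ is Fredholm of index zero, and it is invertible at $X_0$. Hence, the set $\cU_0\subseteq\cU$ where it is invertible is open, dense and connected. We claim that the entries of the inverses satisfy
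\begin{equation}\label{eqn:inverses}
\langle(\sigma(X)^{-1})_{kl}\,\xi_h,\eta_g\rangle=\langle(\pi(X)^{-1})_{kl}\,\delta_h,\delta_g\rangle\qquad(X\in\cU_0).
\end{equation}
For $X$ near $X_0$, we expand both inverses in Neumann series about $X_0$, and the two sides agree term by term by \eqref{eqn:words}. Both sides are holomorphic, so they agree on $\cU_0$.

Finally, choose a disc in $\cU$ that lies in a complex line, is centred at $X_1$, and meets $\cU_0$. On this disc, $\pi(X)^{-1}$ is meromorphic. Since $\sigma(X_1)$ is invertible, \eqref{eqn:inverses} shows that each matrix coefficient of $\pi(X)^{-1}$ is bounded near $X_1$. The principal part at $X_1$ therefore vanishes, so $\pi(X_1)$ is invertible. Hence, $\pi(x)$ is invertible.

For the last assertion, take $x=\phi^{-1}(z)-w'$ with $w'\in\Dz\setminus\Lambda w$. Then, $\sigma(x)=\pi_w(z)-w'$ is invertible, so $w'\notin S_{\phi^{-1}}(\zeta)$.
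\end{proof}

\begin{proposition}\label{prop:biholomorphic}
We have $\Omega_\phi=\Sigma_\Lambda$, and $\Theta_\phi\colon\Sigma_\Lambda\to\Sigma_\Gamma$ is a biholomorphism with inverse $\Theta_{\phi^{-1}}$.
\end{proposition}

\begin{proof}
Write $\Theta\colon\Omega\to\Sigma_\Gamma$ and $\Theta'\colon\Omega'\to\Sigma_\Lambda$ for the holomorphic surjections attached to $\phi$ and $\phi^{-1}$. If $s\in\Omega'$ is not a cone point and $\Theta(r)=s$, then $\Theta'(s)=r$ by Lemma~\ref{lem:transfer}. Since $\Theta$ is surjective, this means that
\begin{equation}\label{eqn:fibre}
\Theta^{-1}(\{s\})=\{\Theta'(s)\}\quad\text{for every }s\in\Omega'\text{ that is not a cone point}.
\end{equation}
As $\Theta'$ is surjective, it follows that $\Sigma_\Lambda\setminus\Omega$ is countable. By symmetry, so is $\Sigma_\Gamma\setminus\Omega'$.

In particular, $\Omega$ is connected, so the non-constant holomorphic map $\Theta$ is open. By \eqref{eqn:fibre}, its fibres over a dense set are singletons, and an open map with this property is injective. Thus, $\Theta\colon\Omega\to\Sigma_\Gamma$ is a biholomorphism. By \eqref{eqn:fibre} and continuity, $\Theta'=\Theta^{-1}$ on $\Omega'$. Therefore, $\Sigma_\Lambda=\Theta'(\Omega')\subseteq\Omega$, and by symmetry $\Omega'=\Sigma_\Gamma$.
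\end{proof}

\subsection{Cone points}

\begin{lemma}\label{lem:cone}
The map $\Theta_\phi$ preserves orders.
\end{lemma}

\begin{proof}
Let $\zeta_0\in S_\phi(w_0)$, and put $m=|\Gamma_{\zeta_0}|$ and $m'=|\Lambda_{w_0}|$. By Proposition~\ref{prop:biholomorphic} and symmetry, it suffices to show that $m\leq m'$.

Let $g$ generate $\Gamma_{\zeta_0}$, and put $t=(z-\zeta_0)/(1-\bar\zeta_0z)\in A(\Dz)$. Then, $t\circ g=\epsilon t$ for a primitive $m$-th root of unity $\epsilon$, and $t^m$ is a local coordinate on $\Sigma_\Gamma$ at $[\zeta_0]$. For $j\in\Zz/m\Zz$, let $r_j\in\A_\Gamma$ be the spectral projection of $u_g$ for the eigenvalue $\epsilon^{-j}$. Since $tu_g=\epsilon u_gt$, we have $tr_j=r_{j+1}t$. As $\Theta_\phi$ is injective, $\sigma_w(t)$ is invertible exactly when $w\notin\Lambda w_0$.

Let $B=\{|t|<\rho\}$ with $\rho$ small. For $w$ near $w_0$, let $Q(w)$ be the Riesz projection of $Z_w$ for $B$. It depends holomorphically on $w$. It also commutes with $\sigma_w(u_g)$, because $\sigma_w(u_g)^{-1}Z_w\sigma_w(u_g)=g(Z_w)$ and $g(B)=B$.

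If $w\neq w_0$ is near $w_0$, then $w$ is free, and $S_\phi(w)\cap B$ is a $\Gamma_{\zeta_0}$-orbit of $m$ free points. By Proposition~\ref{prop:spectrum}(iv), the range of $Q(w)$ is a direct sum of $m$ eigenlines, and $\sigma_w(u_g)$ permutes them cyclically. Thus, each idempotent $\sigma_w(r_j)Q(w)$ has rank one, and by continuity this remains true at $w_0$. Let $v_j(w)$ be a nonvanishing holomorphic function near $w_0$ that spans its range. Then,
\[
\sigma_w(t)v_j(w)=a_j(w)v_{j+1}(w)
\]
for holomorphic scalar functions $a_j$. On the range of $Q(w)$, the operator $\sigma_w(t)^m$ is the scalar $\prod_ja_j(w)$. This scalar must equal $t(\zeta)^m$ for $\zeta\in S_\phi(w)\cap B$, which is the local coordinate of $\Theta_\phi[w]$. Since $\Theta_\phi$ is biholomorphic, $\prod_ja_j$ has a zero of order exactly $m'$ at $w_0$.

It remains to show that $a_j(w_0)=0$ for every $j$. Suppose $a_j(w_0)\neq0$. For $w\neq w_0$ near $w_0$, the operator $\sigma_w(r_j)\sigma_w(t)^{-1}$ sends $v_{j+1}(w)$ to $v_j(w)/a_j(w)$ and annihilates the other vectors $v_k(w)$. Moreover, $\sigma_w(t)^{-1}(1-Q(w))$ is bounded near $w_0$, since $\sigma_{w_0}(t)$ is invertible on $\ker Q(w_0)$. Hence, $\sigma_w(r_j)\sigma_w(t)^{-1}$ is bounded near $w_0$, and so near every point of $\Lambda w_0$. By Lemma~\ref{lem:division}, $\phi(r_j)\in\A_\Lambda\phi(t)$, that is, $r_j\in\A_\Gamma t$. This is impossible, as $\pi_{\zeta_0}(t)\delta_e=0$ while $\pi_{\zeta_0}(r_j)\delta_e\neq0$.
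\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a Fuchsian group, and let $\Gamma$ be any subgroup of $\Aut(\Dz)$. If $\A_\Gamma$ and $\A_\Lambda$ are isomorphic as algebras, then $\Gamma$ and $\Lambda$ are conjugate in $\Aut(\Dz)$. Conversely, if $\Gamma$ and $\Lambda$ are conjugate, then $\A_\Gamma$ and $\A_\Lambda$ are completely isometrically isomorphic.
\end{theorem}

\begin{proof}
Let $\phi\colon\A_\Gamma\to\A_\Lambda$ be an isomorphism. By Proposition~\ref{prop:spectrum}, $\Gamma$ is Fuchsian. By Proposition~\ref{prop:biholomorphic} and Lemma~\ref{lem:cone}, $\Theta_\phi\colon\Sigma_\Lambda\to\Sigma_\Gamma$ is a biholomorphism that preserves orders. So $\Gamma$ and $\Lambda$ are conjugate, as recalled in \S~\ref{ss:fuchsian}.

Conversely, if $\Lambda=\gamma\Gamma\gamma^{-1}$, then $fu_g\mapsto(f\circ\gamma^{-1})u_{\gamma g\gamma^{-1}}$ defines a *-isomorphism $\cB_\Gamma\to\cB_\Lambda$ that carries $\A_\Gamma$ onto $\A_\Lambda$.
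\end{proof}

\begin{remark}
Discreteness of one of the two groups is what makes the operators $\pi_w(X)$ Fredholm. Theorem~\ref{thm:main} says nothing about a pair of non-discrete subgroups.
\end{remark}

\section{Single automorphisms and Riemann surfaces}\label{s:applications}

Every automorphism of $A(\Dz)$ is composition with an element $\alpha\in\Aut(\Dz)$. Since $\Zz$ is amenable, the full and reduced crossed products of \cite{KR} coincide for the resulting action. We write $\A_\alpha=A(\Dz)\rtimes_\alpha\Zz$, and we let $u$ be the implementing unitary. The action of $\Zz$ need not be faithful here.

\begin{theorem}\label{thm:Z}
For $\alpha,\beta\in\Aut(\Dz)$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\A_\alpha$ and $\A_\beta$ are isomorphic as algebras.
\item $\A_\alpha$ and $\A_\beta$ are completely isometrically isomorphic.
\item $\alpha$ is conjugate in $\Aut(\Dz)$ to $\beta$ or to $\beta^{-1}$.
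\end{enumerate}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) follows as in Theorem~\ref{thm:main}, replacing $u$ by $u^*$ if necessary, and (ii)$\Rightarrow$(i) is trivial. Let $\phi\colon\A_\alpha\to\A_\beta$ be an algebra isomorphism. Up to symmetry, there are three cases.

Suppose neither $\alpha$ nor $\beta$ has a fixed point in $\Dz$. Then, $\langle\alpha\rangle$ and $\langle\beta\rangle$ are infinite cyclic Fuchsian groups. They are conjugate by Theorem~\ref{thm:main}, which gives (iii).

Suppose $\alpha$ has a fixed point in $\Dz$ and $\beta$ does not. We may assume that $\alpha(0)=0$. By Proposition~\ref{prop:regular}(ii) and \cite{Joh}, $\phi$ is a homeomorphism. Multiplication by $z$ on either side is isometric on $\A_\alpha$, so $\phi(z)$ is invertible in $C(\Tz)\rtimes_\beta\Zz$ by Proposition~\ref{prop:regular}(i). The character $fu^k\mapsto f(0)$ of $\A_\alpha$ annihilates $z$, so some character $\chi$ of $\A_\beta$ annihilates $\phi(z)$. However, $|\chi(u)|=1$, and $\chi|_{A(\Dz)}$ is evaluation at a fixed point of $\beta$, which must lie on $\Tz$. Thus, $\chi$ extends to a character of $C(\Tz)\rtimes_\beta\Zz$, and it cannot annihilate an invertible element. So this case does not occur.

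Finally, suppose both have fixed points in $\Dz$. We may assume that $\alpha$ and $\beta$ are the rotations by $\epsilon,\epsilon'\in\Tz$. As observed in \cite{KR}, we can exchange the roles of the generators $u$ and $z$ of the rotation algebra. The algebra $\A_\alpha$ is generated by $C^*(u)\cong C(\Tz)$ and the unitary $z$, so it is the semicrossed product \cite{Pet} of $C(\Tz)$ by the rotation by $\epsilon$, and similarly for $\beta$. By the theorem of Davidson and Katsoulis \cite{DK}, algebraically isomorphic semicrossed products come from topologically conjugate systems. Comparing rotation numbers gives $\epsilon'=\epsilon^{\pm1}$, which is (iii).
\end{proof}

In terms of matrices in $SU(1,1)$, Theorem~\ref{thm:Z} says that for $\alpha\neq\mathrm{id}$, the number $|\tr\alpha|\in[0,\infty)$ is a complete isomorphism invariant of $\A_\alpha$. In particular, all parabolic automorphisms give the same algebra, whereas a hyperbolic crossed product remembers the translation length.

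\begin{corollary}\label{cor:surfaces}
Hyperbolic Riemann surfaces $X$ and $Y$ are biholomorphic if and only if $\A(X)$ and $\A(Y)$ are isomorphic as algebras. If $X$ and $Y$ are closed and have the same genus, then $\A(X)$ and $\A(Y)$ have *-isomorphic C*-envelopes.
\end{corollary}

\begin{proof}
Write $X=\Gamma\backslash\Dz$ and $Y=\Lambda\backslash\Dz$ with $\Gamma$ and $\Lambda$ torsion-free. The surfaces are biholomorphic exactly when these groups are conjugate, so the first assertion follows from Theorem~\ref{thm:main}. If $X$ and $Y$ are closed and have the same genus, then a diffeomorphism between them lifts to an equivariant quasi-isometry of the hyperbolic plane. Its boundary map is an equivariant homeomorphism of $\Tz$, so $\cB_\Gamma\cong\cB_\Lambda$.
\end{proof}

\end{document}
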